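# Stochastic resetting without erasing memory: Search times of fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

## Abstract

Resetting a diffusing particle to its starting point makes the mean time to find a target finite, and a suitable resetting rate minimizes it. This result and its usual extensions assume that each reset erases the past. We remove that assumption for fractional Brownian motion with Hurst exponent $H$: the position is reset, while the noise keeps its memory. We prove that for every $H$ the mean search time remains finite and has an optimal resetting rate. For $H<1/2$, memory strictly accelerates the search, and periodic resetting beats the best renewal protocol. For $H>1/2$, memory strictly delays the search, and we obtain two exact laws. The survival probability obeys $\ln S(t)\sim-A_Ht^{2-2H}(\ln t)^{1/H}$, with an explicit constant $A_H$. As $H\to1$, the optimal mean search time, which stays bounded under renewal, diverges as $\exp[(\gamma+o(1))/(1-H)]$, with $\gamma=0.102\ldots$. Both laws hold for Poissonian and periodic resetting at any fixed rate. No protocol can improve on them, even one that knows the noise in advance.

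**Keywords:** Stochastic resetting, Fractional Brownian motion, Non-renewal resetting, First-passage time, Survival probability

## 1 Introduction: Fractional Brownian motion

The random forces acting on a particle in a complex environment often stay correlated for long times. A standard model in one dimension is fractional Brownian motion (FBM),

$$\frac{dx}{dt}=\eta_H(t),\qquad \langle[x(t)-x(t')]^2\rangle=2K_{2H}|t-t'|^{2H},\tag{1}$$

where $\eta_H$ is a stationary Gaussian noise of zero mean and $0<H<1$. Standard Brownian motion corresponds to $H=1/2$ and $K_1=D$.

Let the particle start at $x_0>0$, with a target at the origin. We measure lengths in units of $x_0$ and times in units of $(x_0^2/2K_{2H})^{1/(2H)}$. The displacement towards the target, $B(t)=-\int_0^t dt'\,\eta_H(t')$, then has variance $t^{2H}$. With $\nu\equiv2-2H$, the increments of $B$ over two non-overlapping intervals $I$ and $I'$ have covariance

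$$\langle\Delta_IB\,\Delta_{I'}B\rangle=H(2H-1)\int_I da\int_{I'} db\,|a-b|^{-\nu}.\tag{2}$$

For $H>1/2$, this formula holds for overlapping intervals too.

The first-passage time $t_f^0$ of the free particle has infinite mean (see Appendix). Suppose now that the particle is returned to $x_0$ at rate $r$, and that each return replaces the noise by an independent copy. In this fully-renewal scheme, the mean first-passage time (MFPT) is [3]

$$\langle t_f^{\rm ren}\rangle_r=\frac{1-p}{rp},\qquad p\equiv\langle e^{-rt_f^0}\rangle.\tag{3}$$

For Brownian motion, one has $p=e^{-x_0\sqrt{r/D}}$ in the original units. Equation (3) is then the formula of Evans and Majumdar [2], whose minimization over $r$ is the central result in the review of Gupta and Jayannavar [1]. Within the renewal scheme, the optimization is complete: no choice of reset times independent of the noise beats the best periodic choice [4, 5].

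A device that moves the particle, however, need not control its environment. What becomes of the optimization when the noise is not reset? Successive attempts are then correlated, and no renewal equation is available. We use Gaussian inequalities instead, which are stated in the Appendix. Our answers are Eqs. (7), (8), (9) and (14).

Throughout, $\Psi(z)$ is the probability that a standard normal variable exceeds $z$, the symbol $\sim$ means that a ratio tends to one, and $c$, $C$ are positive constants.

## 2 Fractional Brownian motion in presence of resetting

A protocol is a sequence of reset times $0=t_0<t_1<\cdots$, finitely many in any bounded interval. We call $[t_n,t_{n+1}]$ a run. During it, the position is

$$x(t)=1-[B(t)-B(t_n)],\tag{4}$$

with the same process $B$ for all runs. Let $t_f$ be the first time that $x$ reaches zero, and let $S(t)=P(t_f>t)$ be the survival probability.

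A general protocol may depend on the noise in any way. We call it *blind* if it is independent of the noise. We call it *regular* if, in addition, the run lengths $\tau$ are independent and identically distributed, with $\langle e^{\theta\tau}\rangle<\infty$ for some $\theta>0$. Poissonian and periodic resetting are regular.

### 2.1 The ideal searcher

How fast can any protocol be? Since $B(t_n)\ge\min_{s\le t}B(s)$ during the run, every protocol satisfies

$$t_f\ge t_f^{\rm id}\equiv\inf\Big\{t:\ B(t)-\min_{s\le t}B(s)\ge1\Big\}.\tag{5}$$

Hence $S(t)\ge S^{\rm id}(t)$, where $S^{\rm id}(t)$ is the probability that $B$ makes no rise of size one during $[0,t]$.

### 2.2 Usable resets

For a regular protocol, fix $g\in(0,1]$ with $P(\tau\ge g)>0$. Call $t_n$ *usable* if the run that starts there lasts at least $g$. Let $G_0$ be the first usable time, and let $G_1,G_2,\ldots$ be the gaps between successive usable times.

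These variables are independent, and $G_1,G_2,\ldots$ are identically distributed. Each consists of at most one long run and a geometric number of runs shorter than $g$. After decreasing $\theta$, we therefore have

$$\sup_i\langle e^{\theta G_i}\rangle<\infty.\tag{6}$$

Since $G_i\ge g$ for $i\ge1$, only gaps with $i\le t/g+1$ can meet $[0,t]$.

## 3 First-passage time distribution

### 3.1 Does memory help?

Consider any blind protocol with $\langle t_f^{\rm ren}\rangle<\infty$. We show that

$$\begin{aligned}
S(t)&\le S^{\rm ren}(t),&\langle t_f\rangle&<\langle t_f^{\rm ren}\rangle&&\text{for }H<1/2,\\
S(t)&\ge S^{\rm ren}(t),&\langle t_f\rangle&>\langle t_f^{\rm ren}\rangle&&\text{for }H>1/2.
\end{aligned}\tag{7}$$

Condition on the reset times, and set $X_n(u)=B(t_n+u)-B(t_n)$. Survival means that every $X_n$ stays below one during its run, up to time $t$. Each $X_n$ is an FBM in both schemes. The covariances between different runs vanish under renewal, while with memory they have the sign of $2H-1$, by Eq. (2). Slepian's inequality gives the two bounds on $S(t)$.

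It remains to prove strictness. The free MFPT is infinite, so $t_1<\infty$ with positive probability. Take $t_1<t<t_2$, and let $\sigma=\pm1$ be the sign of $2H-1$. Equation (2) gives

$$\sigma\langle X_0(u)X_1(u')\rangle\ge H|2H-1|\,t^{-\nu}uu'\ge\epsilon^2uu'$$

for small enough $\epsilon>0$.

For small $\epsilon$, Eq. (A2) also lets us represent an FBM on $[0,t]$ as $Y(u)+\epsilon u\xi$. Here $\xi$ is standard normal and independent of the continuous Gaussian process $Y$. Compare $(X_0,X_1)$ with the pair

$$Y_0(u)+\epsilon u\xi,\qquad Y_1(u')+\sigma\epsilon u'\xi,$$

where $Y_0,Y_1$ are independent copies of $Y$. This pair has the same marginal laws, and its cross-covariance is $\sigma\epsilon^2uu'$.

Let $f_i(z)$ be the probability that $Y_i(u)+\epsilon uz$ stays below one during run $i$, up to time $t$. Then $S^{\rm ren}(t)=\langle f_0(\xi)\rangle\langle f_1(\xi)\rangle$, and Slepian's inequality yields

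$$\sigma[S(t)-S^{\rm ren}(t)]\ge\sigma\,{\rm Cov}\big(f_0(\xi),f_1(\sigma\xi)\big).$$

Both $f_i$ decrease monotonically from $1$ to $0$. With $\xi'$ an independent copy of $\xi$, the right hand side equals

$$\frac{\sigma}{2}\big\langle[f_0(\xi)-f_0(\xi')][f_1(\sigma\xi)-f_1(\sigma\xi')]\big\rangle>0.$$

Integrating over $t$ and averaging over the reset times proves Eq. (7).

Under renewal, resetting with period $\tau$ has MFPT $\langle\min(\tau,t_f^0)\rangle/P(t_f^0\le\tau)$. This function is lower semicontinuous, and by the Appendix it diverges as $\tau\to0$ and as $\tau\to\infty$. It therefore attains its minimum, which is the optimum over all blind renewal protocols [4, 5]. Using that period in Eq. (7), we conclude that **for $H<1/2$, periodic resetting with memory is strictly faster than every blind protocol that erases memory.**

### 3.2 The case of Poissonian resetting

How much can be gained, and is there still an optimal rate? For all $H$ and $r$, we have

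$$\frac{1-p}{2rp}\le\langle t_f\rangle_r<\infty.\tag{8}$$

Finiteness follows from Eqs. (3) and (7) for $H\le1/2$, and from Eq. (9) below for $H>1/2$.

For the lower bound, let $N$ be the number of runs up to and including the first successful one. Given the noise, $t_f$ is a stopping time of the Poisson process, so Wald's identity gives $r\langle t_f\rangle_r=\langle N\rangle-1$. The increments of $B$ are stationary, so each run by itself succeeds with probability $p$. Hence $P(N\le n)\le np$, and

$$r\langle t_f\rangle_r\ge\sum_{n\ge1}(1-np)_+\ge\frac1{2p}-\frac12 .$$

The last step is the trapezoidal bound for the convex function $(1-zp)_+$. Comparing with Eq. (3), we see that memory gains at most a factor of two.

As $r\to0$, one has $(1-p)/r\to\langle t_f^0\rangle=\infty$. As $r\to\infty$, one has $rp\to0$, because $P(t_f^0\le\tau)=O(\tau^2)$. The MFPT thus diverges in both limits.

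Moreover, conditioning on the number of resets gives $S(t)=e^{-rt}\sum_nr^nI_n(t)$, with $0\le I_n(t)\le t^n/n!$ independent of $r$. So $S(t)$ is continuous in $r$, and the MFPT is lower semicontinuous by Fatou's lemma. **For every $H$, the MFPT therefore attains its minimum at some rate $0<r^\star<\infty$.**

### 3.3 Survival at long times for $H>1/2$

Under renewal, a regular protocol gives a survival probability that decays at least exponentially, since each usable run is an independent chance of success. Does this remain true with persistent noise? It does not. **For fixed $H>1/2$, every regular protocol satisfies**

$$\ln S(t)\sim\ln S^{\rm id}(t)\sim-A_H\,t^{2-2H}(\ln t)^{1/H},\qquad t\to\infty,\tag{9}$$

where

$$A_H=\frac{[2(2H-1)\kappa^2]^{1/H}}{2\lambda},\quad \kappa=H^H(1-H)^{1-H},\quad \lambda=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)}{\Gamma(\frac32-H)}.\tag{10}$$

Note that $\kappa=\max_{s>0}s^H/(1+s)$, attained at $s=H/(1-H)$.

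Physically, the noise can mimic a drift of speed $v$ away from the target, at a cost $v^2t^\nu/(2\lambda)$ in the logarithm of the probability. The speed needed to suppress all successful attempts turns out to be

$$v_t\equiv[2\kappa^2(1-\nu)\ln t]^{1/(2H)},$$

and Eq. (9) states that $-\ln S(t)\sim v_t^2t^\nu/(2\lambda)$. By Eq. (5), it suffices to bound $S^{\rm id}$ from below and $S$ from above.

**Lower bound.** Fix $\epsilon>0$ and put $v=(1+\epsilon)^{1/(2H)}v_t$. Let $P_v$ be the law of $B(s)-vs$ on $[0,t]$, and let $E$ be the event that the path makes no rise of size one. Write $E=\bigcap_kE_k$, where $E_k$ forbids the rises that start in $[k/v,(k+1)/v]$. There are $\lceil vt\rceil$ such events.

All increments of $B$ have non-negative covariances. Slepian's inequality, with independent copies for different $k$, gives $P_v(E)\ge\prod_kP_v(E_k)$. By self-similarity and stationarity of increments,

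$$1-P_v(E_k)\le P(R\ge v^H),\qquad R\equiv\sup_{0\le a\le1,\ s\ge0}\frac{B(a+s)-B(a)}{1+s}.$$

The Gaussian field in this supremum is almost surely bounded, since $B(s)/s\to0$, and its largest variance is $\kappa^2$. Equation (A1) then gives $P(R\ge v^H)\le t^{-(1+\epsilon)(1-\nu)+o(1)}$. It follows that $-\ln P_v(E)=o(t^\nu)$.

By Eq. (A2), adding the drift only shifts the Gaussian variable $V$, whose variance is $\lambda t^{-\nu}$. The likelihood ratio $Z=dP_v/dP$ therefore satisfies $\langle Z^q\rangle=\exp[q(q-1)v^2t^\nu/(2\lambda)]$. For $q>1$, Hölder's inequality $P_v(E)\le P(E)^{1-1/q}\langle Z^q\rangle^{1/q}$ becomes

$$\ln S^{\rm id}(t)\ge\frac q{q-1}\ln P_v(E)-q\,\frac{v^2t^\nu}{2\lambda}.\tag{11}$$

Letting $t\to\infty$, and then $q\to1$ and $\epsilon\to0$, gives the lower bound in Eq. (9).

**Upper bound.** We must show that no other way of surviving is cheaper. Fix $\epsilon\in(0,1)$, and now put

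$$v=(1-\epsilon)^{1/(2H)}v_t,\qquad s=\frac{H}{(1-H)v},\qquad\beta=\frac{\epsilon(1-\nu)}2 .$$

Then $s\to0$ and $(1+vs)/s^H=v^H/\kappa$. Fix also a continuous probability density $\phi$ on $[0,1]$, with maximum $M$, and a number $0<\delta<1/M$. We call a probability negligible if its logarithm, divided by $v_t^2t^\nu$, tends to $-\infty$.

*(i) Choice of time windows.* For $\ell\ge2$, consider the cells $[2j\ell,(2j+1)\ell]$, with $0\le j<n\equiv\lfloor t/2\ell\rfloor$. A cell with no usable reset lies inside a gap longer than $\ell$. By Markov's inequality, the probability of more than $\delta n$ such cells is at most

$$e^{-\theta\delta n\ell}\prod_{i\le t/g+1}\big\langle\exp(\theta G_i\mathbf 1_{G_i>\ell})\big\rangle .$$

By Eq. (6), the factors tend to one as $\ell\to\infty$. We fix $\ell$ so large that this probability is at most $e^{-ct}$ for large $t$, which is negligible.

Now condition on reset times for which the set $J$ of cells containing a usable reset has at least $(1-\delta)n$ elements. Choose a usable time $a_j$ in each of these cells. For large $t$, the window $[a_j,a_j+s]$ lies inside a single run and inside $[0,t]$. All the estimates below are uniform in the reset times.

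*(ii) Splitting the noise.* We use the identity

$$|z|^{-\nu}=\nu(\nu+1)\int_0^\infty dy\,y^{-\nu-2}(y-|z|)_+ .\tag{12}$$

Each triangular function $(y-|z|)_+$ is a covariance. Splitting the integral at $y=1$ thus gives $B=B_1+B_2$ in law, with independent Gaussian terms. Increments of $B_1$ over intervals at distance at least one are independent. The noise of $B_2$ has a non-negative covariance, bounded by $\min\{2,H(2H-1)|z|^{-\nu}\}$.

Write the increment of $B$ over window $j$ as $\Delta_j+su_j$, where the two terms come from $B_1$ and $B_2$. The $\Delta_j$ are independent of one another and of the vector $u=(u_j)_{j\in J}$. Their variance lies between $s^{2H}-2s^2$ and $s^{2H}$. Also,

$$0\le\langle u_iu_j\rangle\le2,\qquad\langle u_iu_j\rangle\le\frac{H(2H-1)}{[2\ell(|i-j|-1)]^{\nu}}\quad\text{for }|i-j|\ge2.\tag{13}$$

Survival requires $\Delta_j+su_j<1$ for all $j\in J$.

*(iii) The drift must be present almost everywhere.* Let $J_+=\{j\in J:u_j>-v\}$. Given $u$, the windows in $J_+$ reach the target independently, each with probability at least

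$$P(\Delta_j\ge1+vs)=t^{-(1-\nu)+2\beta+o(1)}.$$

The probability of surviving with $|J_+|>t^{1-\beta}$ is therefore at most $\exp(-t^{\nu+\beta+o(1)})$, which is negligible.

By Eq. (13), the covariance matrix of $u$ has row sums, and hence eigenvalues, at most $Ct^{1-\nu}$. The Euclidean norm of $u$ is the supremum of $e\cdot u$ over unit vectors $e$, and $\langle\|u\|\rangle\le\sqrt{2n}$. Equation (A1) gives

$$P\big(\|u\|>\sqrt t\,\ln^2t\big)\le e^{-ct^\nu\ln^4t},$$

which is also negligible.

*(iv) The cost of the drift.* Set $W=n^{-1}\sum_{j\in J}\phi(j/n)u_j$. Outside the negligible events, survival and the Cauchy–Schwarz inequality imply

$$W\le-\frac vn\sum_{j\in J\setminus J_+}\phi(j/n)+\frac Mn|J_+|^{1/2}\|u\|\le-(1-M\delta-o(1))\,v .$$

The variable $W$ is a centred Gaussian. Equation (13) and a Riemann sum give

$$\langle W^2\rangle\le(1+o(1))\,t^{-\nu}\mathcal E(\phi),\qquad\mathcal E(\phi)\equiv H(2H-1)\int_0^1\!\!\int_0^1 da\,db\,\frac{\phi(a)\phi(b)}{|a-b|^\nu}.$$

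Here the terms with $|i-j|\le1$ contribute only $O(1/t)$, and the singularity is integrable because $\nu<1$. Consequently,

$$\ln S(t)\le-(1-M\delta-o(1))^2\,\frac{v^2t^\nu}{2\mathcal E(\phi)}.$$

The density $\phi_*$ of the Appendix has $\mathcal E(\phi_*)=\lambda$. Truncating it at a large height and normalizing gives continuous densities with $\mathcal E(\phi)\to\lambda$. We take $\delta\to0$, then this limit, and finally $\epsilon\to0$. This completes the proof of Eq. (9).

## 4 Optimal search time in the ballistic limit

Equation (9) shows that long searches become more likely with persistent noise. How large can the effect on the MFPT be? Under renewal, a run succeeds if it lasts $\tau\ge1$ and has $B(\tau)\ge1$, so that $p\ge e^{-r}\Psi(1)$. Equation (3) with $r=1$ then gives an MFPT below $18$ for every $H$.

With memory, the outcome is very different. **For every fixed regular protocol,**

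$$\lim_{H\to1}(1-H)\ln\langle t_f\rangle=\lim_{H\to1}(1-H)\ln\langle t_f^{\rm id}\rangle=\gamma\equiv\frac{U_\star^2}{1+U_\star}=0.102\ldots,\tag{14}$$

where $U_\star=0.3748\ldots$ solves $(1+U_\star)e^{U_\star}=2$. By Eq. (5), the same limit holds for the infimum of the MFPT over all protocols.

We derive Eq. (14) from the following scaling law, valid for both $S$ and $S^{\rm id}$ at every fixed $U>0$:

$$\lim_{\nu\to0}\ \nu\ln S(e^{U/\nu})=-U(e^U-1).\tag{15}$$

In this section, $H\ge3/4$ and all constants are independent of $H$.

### 4.1 Lower bound on the survival probability

Let $t=e^{U/\nu}$, and write $B(s)=sV+\widetilde B(s)$ as in Eq. (A2). Since $\lambda\to1$, the variance of $V$ tends to $e^{-U}$. Divide $[0,t]$ into $n=\lceil t/\nu\rceil$ cells of equal length $h\in[\nu/2,\nu]$, so that $\ln n\sim U/\nu$. Fix $\epsilon>0$ and set

$$v=(1+\epsilon)\sqrt{2U(1-e^{-U})/\nu}.$$

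The increment of $\widetilde B$ across a cell has variance

$$h^{2H}-\lambda e^{-U}h^2=h^2\,[1-e^{-U}+o(1)].$$

The probability that any of these increments exceeds $vh$ is at most $n\exp[-((1+\epsilon)^2+o(1))U/\nu]$, which tends to zero.

Within one cell, the increment of $\widetilde B$ over $[a,b]$ has variance at most $h^{2H-1}(b-a)$. The Sudakov–Fernique comparison with Brownian motion bounds the mean of $\max\widetilde B-\min\widetilde B$ over the cell by $2h^H$. By Eq. (A1), the probability that this range reaches $1/2$ in some cell is at most $n\exp(-c\nu^{-3/2})$, which also tends to zero.

Suppose that neither event occurs and that $V\le-v$. Then $B$ does not increase across any complete cell, and it rises by less than $1/2$ inside any cell. Any time interval consists of complete cells and at most two partial ones, so $B$ makes no rise of size one. Since $V$ and $\widetilde B$ are independent,

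$$S^{\rm id}(t)\ge(1-o(1))P(V\le-v)=\exp\big[-((1+\epsilon)^2+o(1))\,U(e^U-1)/\nu\big].$$

Letting $\epsilon\to0$ gives the lower bound in Eq. (15).

### 4.2 Upper bound on the survival probability

We first obtain a bound at a general time $t$, by comparing selected runs with Gaussian variables on a tree. Fix an integer $m\ge1$ and $\epsilon\in(0,1)$, and let $b=\lfloor t^{1/(m+1)}/2\rfloor$. To each word $w\in\{0,\ldots,b-1\}^m$, assign the interval

$$[z_w,z_w+b]\subset[0,t],\qquad z_w=\sum_{k=1}^mw_k(2b)^{m+1-k}.$$

Suppose that two words first differ at position $k$, and put $d=m+1-k$. The distance between their intervals is at least

$$(2b)^d-(b-1)\sum_{i=1}^{d-1}(2b)^i-b\ \ge\ \tfrac12(2b)^d\ \ge\ b^d.$$

By Eq. (6), every $[z_w,z_w+b-1]$ contains a usable time $a_w$, except with probability at most $Cte^{-\theta b}$. Condition on such reset times, and define the standard normal variables

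$$\xi_w=g^{-H}[B(a_w+g)-B(a_w)].$$

Survival requires $\max_w\xi_w<1/g$. By Eq. (2), two words that first differ at position $k$ have covariance at most $b^{-\nu(m+1-k)}$. This bound is convex in $k$, and it equals $\rho\equiv b^{-\nu m}$ at $k=1$ and one at $k=m+1$. It is therefore at most $\rho+(k-1)(1-\rho)/m$.

This last expression is exactly the covariance of the unit-variance variables

$$\zeta_w=\sqrt\rho\,Z_\emptyset+\sqrt{\frac{1-\rho}m}\sum_{k=1}^mZ_{w_1\ldots w_k},$$

where the $Z$ are independent standard normal variables. Slepian's inequality gives $P(\max\xi_w<1/g)\le P(\max\zeta_w<1/g)$.

Set $y=\sqrt{2(1-\epsilon)\ln b}$, and choose the letters of $w$ one at a time so that each $Z_{w_1\ldots w_k}\ge y$. Each step fails with probability $(1-\Psi(y))^b$, which is at most $\exp(-b^{\epsilon/2})$ for large $b$. For all $t$ above a threshold independent of $H$, we obtain

$$S(t)\le\Psi\!\left(\frac{\sqrt{2(1-\epsilon)m(1-\rho)\ln b}-1/g}{\sqrt\rho}\right)+m\,e^{-b^{\epsilon/2}}+Cte^{-\theta b}.\tag{16}$$

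Now take $t=e^{U/\nu}$ and $\nu\to0$. Then $\nu m\ln b\to U'\equiv mU/(m+1)$ and $\rho\to e^{-U'}$. The last two terms in Eq. (16) are doubly exponentially small in $1/\nu$, and hence

$$\limsup_{\nu\to0}\nu\ln S(e^{U/\nu})\le-(1-\epsilon)\,U'(e^{U'}-1).$$

Letting $m\to\infty$ and $\epsilon\to0$ proves Eq. (15).

### 4.3 The mean first-passage time

Since $\langle t_f^{\rm id}\rangle\ge tS^{\rm id}(t)$ for every $t$, Eq. (15) gives

$$\liminf_{\nu\to0}\nu\ln\langle t_f^{\rm id}\rangle\ge\max_{U>0}U(2-e^U).$$

For the matching upper bound, we must also control very long times. Take $m=1$ and $\epsilon=1/2$ in Eq. (16). For small $\nu$ and all $t\ge e^{12/\nu}$, we have $b\ge t^{1/3}$ and $\rho\le e^{-4}$, and the argument of $\Psi$ is at least $\frac12\sqrt{(\ln b)/\rho}$. The first term is then at most $t^{-e^4/24}\le t^{-2}$. The other two terms are also at most $t^{-2}$, so $S(t)\le3t^{-2}$ in this range.

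Let $\delta=12/K$, with $K$ a positive integer. Since $S$ is non-increasing,

$$\langle t_f\rangle\le e^{\delta/\nu}+\sum_{k=1}^{K-1}e^{(k+1)\delta/\nu}S(e^{k\delta/\nu})+3.$$

Applying Eq. (15) to each term and letting $K\to\infty$ gives

$$\limsup_{\nu\to0}\nu\ln\langle t_f\rangle\le\max_{U>0}U(2-e^U).$$

The maximum is attained at $U_\star$ and equals $2U_\star^2/(1+U_\star)$. Since $\nu=2(1-H)$, this proves Eq. (14).

## 5 Resetting with memory: An overview of related work

References [6, 7] studied the spectrum and the ergodic properties of FBM under resetting, in the fully-renewal scheme reviewed in Ref. [1]. Reference [8] treated non-renewal resetting of scaled Brownian motion, where the diffusion coefficient ages but the increments remain independent.

Reference [9] found experimentally that the memory of an environment can speed up a search with home returns. Reference [10] realized resetting in a viscoelastic fluid, and Ref. [11] analysed the stationary state of a reset probe whose bath is not reset. To our knowledge, first-passage results for FBM with retained noise have not been obtained before.

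The mechanism behind Eq. (9), a collective shift that suppresses rare local fluctuations, is known as entropic repulsion. Reference [12] established it for the Gaussian free field, and the outline of Section 3.3 follows that work. Reference [13] found the order of the persistence probability for Gaussian processes with non-summable correlations. Reference [14] recently obtained the exact constant for general stationary Gaussian fields.

Reference [14] is the closest mathematical result. Applied to the end points of periodic runs, it gives only $\ln S(t)\le-ct^{2-2H}\ln t$. In our problem, the decisive attempts last a time of order $1/v_t$, which tends to zero. This changes the power of the logarithm to $1/H$ and removes the dependence on the protocol. Equation (14) lies outside results at fixed $H$, since it is controlled by times at which $t^{2-2H}$ is of order one.

The constant $\kappa$ comes from the overflow estimate for fractional Brownian queues [15]. The change of measure in Eq. (11) is a standard device in persistence problems [16], and the tree in Section 4.2 is Derrida's generalized random energy model [17].

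## 6 Summary and Conclusions

We have extended the optimization of search by resetting from Brownian motion to FBM whose noise survives the resets. The MFPT is finite and has an optimal rate for every $H$. Antipersistent noise makes it possible to beat the renewal optimum, with a gain of at most two under Poissonian resetting. Persistent noise produces the stretched-exponential law (9) and the exponentially large optimal search time (14). At this logarithmic precision, simple Poissonian resetting is already as good as any protocol.

We have not obtained a closed formula for the MFPT at $H\ne1/2$. The uniqueness of the optimal rate and the best constant in Eq. (8) also remain open.

## Appendix: Results on Gaussian processes

The following three inequalities may be found in Chapter 2 of Ref. [18]. All processes are centred, Gaussian and continuous.

*Slepian's inequality.* Let $X$ and $Y$ have the same compact index set and equal variances, and suppose that $\langle X_iX_j\rangle\le\langle Y_iY_j\rangle$ for all $i,j$. For any continuous barrier $c_i$, one has $P(X_i<c_i\ \forall i)\le P(Y_i<c_i\ \forall i)$.

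*Sudakov–Fernique inequality.* If $\langle(X_i-X_j)^2\rangle\le\langle(Y_i-Y_j)^2\rangle$ for all $i,j$, then $\langle\sup X\rangle\le\langle\sup Y\rangle$.

*Borell–TIS inequality.* If $X$ is almost surely bounded and its variances are at most $\sigma^2$, then $\langle\sup X\rangle<\infty$ and

$$P\big(\sup X\ge\langle\sup X\rangle+y\big)\le e^{-y^2/2\sigma^2},\qquad y>0.\tag{A1}$$

*The effective drift of FBM.* Let $\phi_*$ be the probability density on $[0,1]$ proportional to $[a(1-a)]^{1/2-H}$, and put $V=t^{-1}\int_0^t\phi_*(s/t)\,dB(s)$. Reference [19] shows, for every $H$, that $\langle V^2\rangle=\lambda t^{-\nu}$ and $\langle VB(s)\rangle=\lambda t^{-\nu}s$ for $s\le t$. The constant $\lambda$ is that of Eq. (10). Consequently,

$$B(s)=sV+\widetilde B(s),\qquad0\le s\le t,\tag{A2}$$

with $\widetilde B$ independent of $V$. For $H>1/2$, Eq. (2) at $t=1$ gives $\mathcal E(\phi_*)=\lambda$.

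*The free first-passage time.* Molchan [20] proved that $P(t_f^0>t)=t^{H-1+o(1)}$, so $\langle t_f^0\rangle=\infty$. By self-similarity, $P(t_f^0\le\tau)=P(\max_{[0,1]}B\ge\tau^{-H})$. By Eq. (A1), this vanishes faster than any power of $\tau$ as $\tau\to0$.
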